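# Tolls for system optimal dynamic flows: a four-cycle and a saddle point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graf, Harks and Schwarz proved that system optimal dynamic flows need not be implementable by tolls, but are implementable when there is one source and one destination and travel times are monotone. We give short proofs of both theorems. Our counterexample has two commodities on a directed 4-cycle, and all tolls give it the same equilibrium. For the positive theorem, one potential argument at a saddle point replaces both the strong duality theorem and the flow decomposition theorem used previously. The proof allows any number of sources and bounds the tolls explicitly.

## 1. Previous results and what is new

In static networks, system optima are implementable by tolls even when users value time differently [5, 6, 7]. For dynamic flows with fixed departure times, Graf, Harks and Schwarz [1] proved two main theorems.

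* **Negative.** There is a Vickrey queuing network with homogeneous users in which no system optimum is implementable. Moreover, the price of stability achievable by tolls is unbounded [1, Theorem 3.2, Corollary 3.4]. The example has five commodities and seven edges. Its analysis uses an infinite-dimensional linear program and six claims, including a case analysis over all implementable flows.
* **Positive.** With one source, one destination and monotone travel times, every system optimum is implementable, even for heterogeneous users [1, Theorem 4.4]. The proof first shows that an optimum sends no flow out of the destination, using the decomposition theorem of [4]. It then invokes the characterization of implementable flows in [2], which rests on infinite-dimensional strong duality.

The 2026 version [3] of [2] extends that characterization to several sources. Combined with [1, Theorem 4.3], it gives the positive theorem for several sources and one destination, the strongest form I know. It has a direct toll construction for homogeneous users. For heterogeneous users it still goes through strong duality, flow decomposition and an existence theory for network loadings with fixed travel times.

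We prove the following. Definitions are in Section 2.

**Theorem 1.** For every $M\ge35$ there is a Vickrey instance on a directed 4-cycle, with two commodities and equal values of time, in which every implementable flow has more than $M/35$ times the optimal total travel time. In particular, no system optimum is implementable.

**Theorem 2.** Suppose all commodities have the same destination, and the travel times satisfy the assumptions (A1)–(A3), (M1), (M2) taken from [1]. Then, for arbitrary sources and values of time $\gamma_i$, every system optimum is implementable. Tolls of at most $3b\max_i\gamma_i$ suffice, where $[0,b]$ is the time horizon.

The new contributions are the proofs, the two-commodity example and the explicit toll bound. The theorems show that the dividing line lies exactly between one destination and two. Beyond basic measure theory and weak* compactness, the only outside result used is the classical minimax theorem.

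**Credit for ideas.** The mechanism of the counterexample comes from [1]: a lap through the destination protects a long stream from delay. So does the plan of Lemma 4, which is to cut walks at the destination and then eliminate waiting. The Lagrangian in Lemma 3 is that of [2], following [5, 6, 7], and bounding its multipliers is the standard exact-penalty device. Node potentials give tolls for homogeneous users in [3, 8, 9].

Theorem 1 proves the existence statement of [1] with a different network. We do not reprove the more general results of [3, 4] on other cost functions, zero travel times or unbounded horizons.

## 2. The model

We use the model of [1]. There is a finite digraph $(V,E)$, a time horizon $H=[0,b]$, and a planning horizon $[0,a]$ with $a<b$. The edges leaving and entering $v$ are $\delta^+(v)$ and $\delta^-(v)$.

A *rate* is a nonnegative integrable function $x$ on $H$, identified with the measure $x\,dt$. The corresponding capital letter denotes its *cumulative function* $X(t)=\int_0^t x$. We write $T_\#x$ for the image of the measure $x$ under a map $T$.

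Each of finitely many commodities $i$ has a source $s_i$, a destination $d_i$ reachable from $s_i$, a departure rate $r_i$, and a value of time $\gamma_i>0$.

**Edges.** An inflow rate $x$ into an edge $e$ determines an exit-time function $T_e^x:H\to[0,\infty)$ and the cumulative outflow
$$\Phi_e(X)(t)=x\{T_e^x\le t\},\qquad t\in H.$$
For some constant $\tau>0$, which we may take to be at most $b-a$, we assume:

* **(A1)** $T_e^x$ is nondecreasing, $T_e^x(t)\ge t$ on $H$, and $T_e^x(t)\ge t+\tau$ on $[0,a]$.
* **(A2)** $\Phi_e(X)$ is the cumulative function of a rate.

The monotonicity assumptions [1, Assumption 4.2] are:

* **(M1)** If $X\le Y$, then $\Phi_e(X)\le\Phi_e(Y)$.
* **(M2)** If $x\le y$, then $T_e^x\le T_e^y$.

In the *Vickrey model*, an edge has a free-flow time $\tau_e$ and a first-in first-out queue served at capacity $\nu_e$. That is, for $t\le a$,
$$T_e^x(t)=t+\tau_e+\frac1{\nu_e}\max_{0\le u\le t}\bigl(X(t)-X(u)-\nu_e(t-u)\bigr).\tag{1}$$

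**Flows.** A vector of rates $g=(g_e)$ determines the *frozen exit times* $T_e=\min\{T_e^{g_e},b\}$. A particle starting on the walk $w=(e_1,\dots,e_k)$ at time $t$ enters $e_j$ at time $A_{w,j}(t)$, where
$$A_{w,1}=\mathrm{id},\qquad A_{w,j+1}=T_{e_j}\circ A_{w,j}.$$
It arrives at time $A_w(t)=A_{w,k+1}(t)$.

A *walk flow* $h$ assigns a rate $h_{i,w}$ to each $s_i$–$d_i$ walk $w$, with $\sum_w h_{i,w}=r_i$. Walks may repeat nodes, including $d_i$. The *load* of $h$ on $e$ is the measure
$$(L^gh)_e=\sum_{i,w}\ \sum_{j:\,e_j=e}(A_{w,j})_\#h_{i,w}.$$
We say that $h$ *induces* $g$, and that $g$ is *feasible*, if $L^gh=g$ and $g$ vanishes after time $a$. Under the uniqueness assumption [1, Assumption 2.4], this is exactly the notion used there. The last assumption [1, Assumption 2.2] is:

* **(A3)** If $g$ is feasible, the truncation at $b$ never changes a time along an $s_i$–$d_i$ walk.

The further regularity assumptions of [1] are not needed. If $h$ induces $g$, the total travel time is
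$$C(g)=\sum_e\int (T_e(t)-t)\,g_e(t)\,dt=\sum_{i,w}\int (A_w(t)-t)\,h_{i,w}(t)\,dt.$$
A *system optimum* is a feasible flow minimizing $C$.

**Tolls.** Tolls are Borel functions $p_e:H\to[0,\infty)$. A particle of commodity $i$ starting on $w$ at time $t$ has cost
$$c^p_{i,w}(t)=\gamma_i\,(A_w(t)-t)+\sum_j p_{e_j}(A_{w,j}(t)).$$
A walk flow inducing $g$ is an *equilibrium* if almost every particle uses a cheapest walk for its commodity and departure time. The flow $g$ is *implementable* if it is induced by an equilibrium for some tolls with $\sum_e\int p_e\,dg_e<\infty$.

## 3. Proof of Theorem 1

Put $\varepsilon=1/M$. Take nodes $0,1,2,3$ and edges $e_k=(k,\,k+1 \bmod 4)$, with the following data.

| | $e_0$ | $e_1$ | $e_2$ | $e_3$ |
|---|---|---|---|---|
| capacity | $3$ | $2$ | $2$ | $2$ |
| free-flow time | $\varepsilon$ | $\varepsilon$ | $\varepsilon$ | $2-3\varepsilon$ |

A lap without queues takes time $2$. Both commodities have value of time $1$.

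* Commodity 1 goes from node $0$ to node $3$. It departs at rate $2$ during $[0,1]$ (the *packet* $P$) and during $[4,5+M]$ (the *stream* $S$).
* Commodity 2 goes from node $2$ to node $1$. It departs at rate $2$ during $[2+2\varepsilon,3+2\varepsilon]$ (the *packet* $Q$).

Take any $a$ large enough to accommodate the two flows described below.

**Only the direct flow is implementable.** A particle that continues past its destination would save time, and pay no more, by stopping there. So in every equilibrium, whatever the tolls, almost every particle stops at its first visit to its destination. On a directed cycle this determines its walk. Call the resulting flow *direct*. It is an equilibrium for zero tolls.

**The direct flow costs at least $2M/3$.** Packet $P$ has left before $Q$ starts. Thus $Q$ reaches $e_0$ without waiting and enters it at rate $2$ during $[4,5]$, together with $S$. The inflow is $4$ and the capacity is $3$, so a particle entering $e_0$ at time $5$ waits for time $1/3$.

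Now let $t\in[5,5+M]$. The part of $S$ departing in $[5,t]$ has volume $2(t-5)$, and none of it enters $e_1$ before time $5+1/3$. Since $e_1$ has capacity $2$, the particle departing at $t$ cannot leave $e_1$ before $t+1/3$. Hence a volume of $2M$ has travel time at least $1/3$.

**Another flow costs at most $23$.** Send $P$ around one extra lap, and route everything else directly. On its second pass, $P$ enters $e_2$ during $[2+2\varepsilon,3+2\varepsilon]$, together with $Q$. The inflow is $4$ and the capacity is $2$. So the particles wait for time at most $1$, and each packet leaves $e_2$ at rate $1$. The queue is empty again at time $4+2\varepsilon$, just when $S$ reaches $e_2$.

Packet $Q$ now enters $e_0$ at rate $1$ during $[4,6]$. Together with $S$, this fits the capacity $3$. No other queue forms. Adding the contributions of $P$, $Q$ and $S$, the total travel time is at most
$$2(3+3\varepsilon)+2(3-\varepsilon)+2(M+1)\cdot3\varepsilon=18+10\varepsilon\le23.$$
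The ratio of the two costs is at least $2M/69>M/35$. ∎

*Remark (an optimum exists).* In this instance only finitely many walks can carry feasible flow, and the rates $m_{i,w,j}=(A_{w,j})_\#h_{i,w}$ are at most $3$. Along a subsequence of a minimizing sequence, these rates converge weak* and their cumulative functions converge uniformly. By (1), the exit times converge uniformly on $[0,a]$. Hence the equations $m_{i,w,j+1}=(T_{e_j})_\#m_{i,w,j}$, the demand and support constraints, and the value of $C$ all pass to the limit.

## 4. Proof of Theorem 2

Let $d$ be the common destination. Delete the nodes that cannot reach $d$, since no walk uses them. Choose the unit of money so that $\max_i\gamma_i=1$, and put $K=3b$.

For any frozen exit times, the load $y$ of a walk flow satisfies flow conservation:
$$\sum_{e\in\delta^+(v)}y_e=\sum_{i:\,s_i=v}r_i+\sum_{e\in\delta^-(v)}(T_e)_\#y_e\qquad(v\ne d).\tag{2}$$
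Call a vector of rates $g$ *balanced* if it vanishes after time $a$, vanishes on $\delta^+(d)$, and satisfies (2) for its own frozen exit times. We do not assume that a balanced vector comes from a walk flow.

We use the following special case of Sion's theorem [10].

> **Minimax theorem.** Let $\Xi$ and $\mathcal P$ be nonempty compact convex subsets of Hausdorff topological vector spaces. Let $\mathcal L:\Xi\times\mathcal P\to\mathbb R$ be affine and continuous in each variable separately. Then there is a pair $(\xi,p)$ such that $\xi$ minimizes $\mathcal L(\cdot,p)$ and $p$ maximizes $\mathcal L(\xi,\cdot)$.

### 4.1 Tolls and a walk decomposition at once

**Lemma 3.** Every balanced $g$ is induced by an equilibrium for some tolls $0\le p\le K$. In particular, $g$ is feasible.

The idea is to let the users play against an operator who charges $K$ where their load exceeds $g$ and nothing where it falls short. A suitable potential then falls along overloaded edges and rises along underloaded ones. Flow conservation rules out both.

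*Proof.* Freeze the exit times of $g$ and write $L=L^g$.

**Step 1: finitely many walks suffice.** Call a walk *short* if it visits $d$ only at its end and has at most $a/\tau+|V|$ edges. If all tolls equal $K$ after time $a$, any particle can switch to a short walk at no extra cost. It stops at its first visit to $d$, and erases the cycles from the part of its walk entered after time $a$. This raises neither its tolls nor, by (A1), its arrival time. At most $a/\tau+1$ edges are entered by time $a$, and at most $|V|-1$ remain afterwards.

**Step 2: a saddle point.** Write walk flows on short walks as $h_{i,w}=\xi_{i,w}r_i$, where
$$\xi_{i,w}\in L^\infty(H),\qquad \xi_{i,w}\ge0,\qquad \sum_w\xi_{i,w}=1.$$
Let $\Xi$ be the set of these $\xi$. Let $\mu$ be the sum of Lebesgue measure and the finitely many measures $(A_{w,j})_\#r_i$ with $w$ short. Then $g_e$ and all loads $(Lh)_e$ have densities in $L^1(\mu)$. Put
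$$\mathcal P=\{p\in L^\infty(\mu)^E:\ 0\le p\le K,\ \ p=K\text{ on }(a,b]\}.$$
Both $\Xi$ and $\mathcal P$ are nonempty, convex and weak* compact. With $c^0$ denoting the cost without tolls, define
$$\begin{aligned}
\mathcal L(\xi,p)&=\sum_{i,w}\int c^p_{i,w}\,\xi_{i,w}\,r_i\,dt-\sum_e\int p_e\,dg_e\\
&=\sum_{i,w}\int c^0_{i,w}\,\xi_{i,w}\,r_i\,dt+\sum_e\int p_e\,z_e\,d\mu,
\end{aligned}$$
where $z_e$ is the $\mu$-density of $(Lh)_e-g_e$. The first line shows that $\mathcal L$ is affine and weak* continuous in $\xi$. The second shows the same for $p$.

Take a saddle point $(\xi,p)$, with its associated $h$ and $z$. Choose a Borel representative of $p$ that satisfies the constraints everywhere. Minimality in the first line, together with Step 1, gives:

(a) Almost every particle of $h$ uses a walk that is cheapest among *all* walks.

Maximality in the second line, together with $z\ge0$ after time $a$, gives:

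(b) Up to $\mu$-null sets, $p_e(t)=K$ where $z_e(t)>0$, while $p_e(t)=0$ and $t\le a$ where $z_e(t)<0$.

It remains to show that $z=0$. This is already true on $\delta^+(d)$.

**Step 3: the potential.** Let $\pi(v,t)$ be the infimum of the total toll over all $v$–$d$ walks started at time $t$, so that $\pi(d,t)=0$. As a countable infimum, $\pi$ is Borel, and $0\le\pi\le K|V|$. Define
$$\phi(v,t)=\pi(v,t)-(b-t)\quad(v\ne d),\qquad \phi(d,t)=0.$$
For $e=(v,v')$, let $\Delta_e(t)=\phi(v,t)-\phi(v',T_e(t))$.

Both $Lh$ and $g$ satisfy (2). Subtract these two identities, integrate $\phi(v,\cdot)$ against the difference, and sum over $v\ne d$. This gives
$$\sum_e\int\Delta_e\,z_e\,d\mu=0.\tag{3}$$

Fix $e=(v,v')$ with $v\ne d$. Then
$$\Delta_e(t)=\pi(v,t)-\pi(v',T_e(t))-\eta(t),$$
where $\eta(t)=T_e(t)-t$ if $v'\ne d$, and $\eta(t)=b-t$ if $v'=d$. In both cases $\eta\le b$, and $\eta>0$ on $[0,a]$. The following statements hold $\mu$-almost everywhere.

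*Where $z_e<0$, we have $\Delta_e<0$.* By (b), the edge is free and $t\le a$. So $\pi(v,t)\le\pi(v',T_e(t))$ and $\eta(t)>0$.

*Where $z_e>0$, we have $\Delta_e>0$.* A particle entering $e$ at time $t$ pays at least $p_e(t)+\pi(v',T_e(t))$ from then on. Any other continuation from $v$ raises its time cost by at most $b$. So (a) implies
$$p_e(t)+\pi(v',T_e(t))\le\pi(v,t)+b$$
for $(Lh)_e$-almost every $t$, and hence $\mu$-almost everywhere on $\{z_e>0\}$. There $p_e=K$, so $\Delta_e\ge K-2b>0$.

Thus $\Delta_ez_e>0$ almost everywhere on $\{z_e\ne0\}$, and (3) forces $z=0$. So $h$ induces $g$, and it is an equilibrium by (a). ∎

### 4.2 An optimum never leaves the destination

We first note that monotonicity implies causality:

$(\ast)$ *For a rate $x$ vanishing after $a$, the values of $\Phi_e(X)$ on $[0,t+\tau]\cap H$ depend only on the restriction of $x$ to $[0,t]$.*

Indeed, let $y=x1_{[0,t]}$ and let $\theta\in H$ with $\theta\le t+\tau$. Using (A1), (M2) and (M1) in turn,
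$$\Phi_e(X)(\theta)=y\{T_e^x\le\theta\}\le\Phi_e(Y)(\theta)\le\Phi_e(X)(\theta).$$

**Lemma 4.** If a feasible $g$ does not vanish on $\delta^+(d)$, then some feasible $g'$ has $C(g')<C(g)$.

*Proof.* **Step 1: cut the walks.** Let $h$ induce $g$, and let $T_e$ be the frozen exit times of $g$. Cut each walk at its first visit to $d$, and let $f$ be the resulting load under these exit times. Then $f\le g$, so $f$ is a vector of rates vanishing after $a$. It also vanishes on $\delta^+(d)$. The volume of visits to $v$ by time $t$ is
$$N_v(t)=\sum_{i:\,s_i=v}R_i(t)+\sum_{e\in\delta^-(v)}f_e\{T_e\le t\}.$$

Let $\mathcal G$ be the set of vectors $U$ of cumulative functions with $F_e\le U_e\le F_e(b)$ for all $e$. Their rates vanish after $a$ and on $\delta^+(d)$. For $U\in\mathcal G$,
$$f_e\{T_e\le t\}\le\Phi_e(F_e)(t)\le\Phi_e(U_e)(t)\le F_e(b).\tag{4}$$
The first inequality uses (A3) and (M2), and the second uses (M1). Summing over incoming edges, the functions
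$$I_v(U)=\sum_{i:\,s_i=v}R_i+\sum_{e\in\delta^-(v)}\Phi_e(U_e)$$
satisfy
$$N_v\le I_v(U)\le N_v(b)\qquad(v\in V).\tag{5}$$

**Step 2: forward flow as soon as it arrives.** Let $v\ne d$. By (2), $N_v=\sum_{e\in\delta^+(v)}F_e$. The summands are continuous and nondecreasing. Hence $F_e=\rho_e\circ N_v$ for nondecreasing 1-Lipschitz functions $\rho_e$ on $[0,N_v(b)]$ with $\sum_{e\in\delta^+(v)}\rho_e=\mathrm{id}$. In words, $\rho_e(m)$ of the first $m$ units leaving $v$ take the edge $e$.

Keep this routing rule and define
$$\Gamma(U)_e=\rho_e\circ I_v(U)\quad(e\in\delta^+(v),\ v\ne d),\qquad \Gamma(U)_e=0\quad(e\in\delta^+(d)).$$
These are cumulative functions of rates by (A2), and (5) shows that $\Gamma$ maps $\mathcal G$ into itself. By $(\ast)$ and induction, $\Gamma^n(F)$ and $\Gamma^{n+1}(F)$ agree on $[0,n\tau]\cap H$. So $G'=\Gamma^n(F)$ is a fixed point once $n\tau\ge b$. Let $g'$ be its vector of rates.

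The fixed-point equation gives $\sum_{e\in\delta^+(v)}G'_e=I_v(G')$ for $v\ne d$. At $t=b$, equality holds throughout (4). Thus all flow of $g'$ exits its edge by time $b$, and the truncation at $b$ does not affect it. So $g'$ is balanced, and by Lemma 3 it is induced by a walk flow $h'$.

**Step 3: compare.** Since $g'$ vanishes on $\delta^+(d)$, the volume of $h'$ that has finished by time $t$ is $I_d(G')(t)$. By (5), this is at least $N_d(t)$, the volume of $h$ that has visited $d$ by time $t$. Hence the mean arrival time under $h'$ is at most the mean time of the first visit to $d$ under $h$.

The latter is strictly less than the mean arrival time under $h$, because a positive volume leaves $d$ again and travels for at least $\tau$ more. The departure times are the same in both flows, so $C(g')<C(g)$. ∎

### 4.3 Conclusion of the proof

Let $g$ be a system optimum. It is feasible, so it satisfies (2) and vanishes after $a$. By Lemma 4, it vanishes on $\delta^+(d)$. Thus $g$ is balanced, and Lemma 3 implements it with tolls of at most $K$. In the original unit of money, this bound is $3b\max_i\gamma_i$. This proves Theorem 2. ∎

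## References

1. L. Graf, T. Harks, J. Schwarz. *Are system optimal dynamic flows implementable by tolls?* arXiv:2503.07387; abstract in Proc. EC 2025.
2. L. Graf, T. Harks, J. Schwarz. *Tolls for dynamic equilibrium flows.* Proc. SODA 2025, 2560–2606.
3. L. Graf, T. Harks, J. Schwarz. *Tolls for dynamic equilibrium flows* (extended version). arXiv:2608.12136, 2026.
4. L. Graf, T. Harks, J. Schwarz. *A decomposition theorem for dynamic flows.* arXiv:2407.04761.
5. L. Fleischer, K. Jain, M. Mahdian. *Tolls for heterogeneous selfish users in multicommodity networks and generalized congestion games.* Proc. FOCS 2004, 277–285.
6. G. Karakostas, S. Kolliopoulos. *Edge pricing of multicommodity networks for heterogeneous selfish users.* Proc. FOCS 2004, 268–276.
7. H. Yang, H.-J. Huang. *The multi-class, multi-criteria traffic network equilibrium and systems optimum problem.* Transportation Research B 38 (2004), 1–15.
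8. D. Fotakis, P. Spirakis. *Cost-balancing tolls for atomic network congestion games.* Internet Mathematics 5 (2008).
9. D. Frascaria, N. Olver. *Algorithms for flows over time with scheduling costs.* Mathematical Programming 192 (2022), 177–206.
10. M. Sion. *On general minimax theorems.* Pacific Journal of Mathematics 8 (1958), 171–176.
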